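\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\MGS}{\textsc{MGS}}
\newcommand{\AC}{\mathsf{AC}}
\DeclareMathOperator{\ind}{ind}

\title{On the Complexity of Generating Finite Quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smallest generating set of a quasigroup of order $n$ can be found by exhaustive search in time $n^{\log n+\mathcal{O}(1)}$. For groups the problem is known to be solvable in polynomial time. For quasigroups its complexity has been open since Papadimitriou and Yannakakis conjectured in 1996 that it is hard.

We reduce satisfiability of a 3-CNF formula with $M$ clauses to this problem for a quasigroup of order $2^{\mathcal{O}(\sqrt{M})}$. Hence there is no polynomial-time algorithm unless 3-SAT can be solved in time $2^{\mathcal{O}(\sqrt{M})}$, and under the Exponential Time Hypothesis the complexity is exactly $n^{\Theta(\log n)}$. We also show that the problem is $\mathsf{W}[1]$-hard and, unconditionally, that it is not in $\AC^0$. All results hold already for Steiner loops, and thus for Steiner triple systems.

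The reduction encodes constraints in the multiplication of generators. It exploits that a single product gives access to arbitrarily many generators at once, which allows us to check a Fourier transform at no extra cost.
\end{abstract}

\section{Introduction}

A quasigroup is a finite set with a multiplication whose table is a Latin square. The Minimum Generating Set problem (\MGS) asks, given such a table for a quasigroup $Q$ of order $n$ and an integer $k$, whether $Q$ can be generated by at most $k$ elements. A proper subquasigroup contains at most half of the elements, so $\log_2 n+1$ generators always suffice. Trying all small subsets therefore solves the problem in time $n^{\log n+\mathcal{O}(1)}$. The same enumeration underlies Miller's isomorphism test for quasigroups~\cite{Miller}.

Papadimitriou and Yannakakis~\cite{PY} considered the corresponding question for arbitrary binary operations. They proved that deciding whether $\log n$ generators suffice is complete for $\beta_2\mathsf{P}$, the class of problems decidable in polynomial time with $\mathcal{O}(\log^2 n)$ nondeterministic bits. They conjectured that \MGS\ for quasigroups is complete for this class as well.

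Subsequent results have pointed in the opposite direction. Lucchini and Thakkar~\cite{LT} solved \MGS\ for groups in polynomial time. Collins, Grochow, Levet and Wei\ss~\cite{CGLW} showed that \MGS\ for quasigroups has circuits of constant depth and quasipolynomial size. This refutes the conjecture for constant-depth reductions, and it shows that the usual route to circuit lower bounds, a reduction from parity, is not available. They note that no lower bound was known even against circuits of depth two. To our knowledge, it has remained open whether the problem is tractable, as it is for groups.

\textbf{Contribution.} We show that, under standard assumptions, it is not. Write $d(Q)$ for the least size of a generating set of $Q$. Our hard instances are Steiner loops, the commutative quasigroups associated with Steiner triple systems.

\begin{thm}\label{thm:main}
Given a 3-CNF formula $F$ with $M$ clauses and an integer $k\geq 9$, one can compute in time $2^{\mathcal{O}(k+M/k)}$ the table of a Steiner loop $Q$ of order at most $2^{3k+576M/k}$ such that $d(Q)\leq k$ if and only if $F$ is satisfiable.
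\end{thm}

The dependence on $M$ and $k$ is good enough to match exhaustive search, up to a constant factor in the exponent. We write ETH for the Exponential Time Hypothesis.

\begin{cor}\label{cor:main}
The following hold for \MGS, even when restricted to Steiner loops.
\begin{enumerate}
\item If the problem is in $\mathsf{P}$, then 3-SAT can be solved in time $2^{\mathcal{O}(\sqrt{M})}$.
\item If it can be solved in time $n^{o(\log n)}$, then 3-SAT can be solved in time $2^{o(M)}$. In particular, under ETH its complexity is $n^{\Theta(\log n)}$.
\item Under ETH there is a $\delta>0$ such that, for every sufficiently large fixed $k$, the condition $d(Q)\leq k$ cannot be decided in time $\mathcal{O}(n^{\delta k})$.
\end{enumerate}
\end{cor}

A refutation of ETH has recently been claimed (see~\cite{DL} for a discussion). Theorem~\ref{thm:main} does not depend on ETH, and the first item rules out polynomial time under a much weaker assumption. Our construction also gives a lower bound that needs no assumption at all.

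\begin{thm}\label{thm:circuits}
\MGS\ for Steiner loops is $\mathsf{W}[1]$-hard when parameterized by $k$. It is not in $\AC^0$, even for nonuniform circuits.
\end{thm}

These results confirm the intractability predicted by Papadimitriou and Yannakakis, with the running time that their conjecture suggests. We do not prove the conjecture in its literal form, completeness for $\beta_2\mathsf{P}$ under polynomial-time reductions. That statement remains open.

Our approach is taken from the work of Brachter and Schweitzer~\cite{BS} on the Weisfeiler-Leman dimension of groups. Using Mekler's construction~\cite{Mekler}, they turn a graph into a group that is generated by the vertices and has central coordinates recording which pairs are adjacent. Their key observation is that one group element, a product of generators, controls an arbitrary set of vertices. This is why a few pebbles suffice to evaluate a global parity in their groups.

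We use both parts of this idea. In our loops the generators stand for the variables of a constraint system, and an extra coordinate records whether a constraint is satisfied. The order of the loop doubles with each constraint, so only $\mathcal{O}(\log n)$ constraints are affordable. However, a constraint may refer to a product of arbitrarily many generators. We use such products to address Fourier coefficients, and in this way $\mathcal{O}(\log n)$ constraints verify a formula with $\log^2 n$ clauses.

\subsection{Further related work}

For groups, the polynomial-time algorithm of~\cite{LT} was preceded by work of Arvind and Tor\'an~\cite{AT}, who handled nilpotent groups. For the related Group Isomorphism Problem, lower bounds against circuits of depth two were obtained recently by Grochow, Karde\c{s} and Levet~\cite{GKL}. Generating sets of Steiner triple systems have been studied under the name of spreading sets~\cite{NS}.

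The connection between limited nondeterminism and subexponential algorithms for satisfiability goes back to Feige and Kilian~\cite{FK}. Marx~\cite{Marx} showed that, under ETH, systems of $t$ binary constraints over a domain of size $D$ cannot be solved in time $f(t)D^{o(t/\log t)}$. A reduction through such systems would lose a factor of $\log\log n$ in our exponent. The use of sums of variables is what avoids this loss.

Several ingredients of our proofs are standard. Indexing by all sums of the variables is the Hadamard encoding, which Lin~\cite{Lin} used in parameterized reductions. Altering the triples of a Steiner loop by a symmetric factor system is a known way of forming extensions~\cite{SS}. The routing in Section~\ref{sec:sat} is the classical three-stage network~\cite{Benes}, and Lemma~\ref{lem:exchange} is an application of the shift rule for the discrete Fourier transform.

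\section{Preliminaries and notation}

\paragraph{Quasigroups.} All quasigroups are finite. A nonempty subset of a finite quasigroup that is closed under multiplication is a subquasigroup. So a set \emph{generates} $Q$ if no proper subset of $Q$ that is closed under multiplication contains it.

A \emph{Steiner loop} is a set $Q$ with a commutative multiplication $\circ$ and an identity element $0$ such that $q\circ q=0$ and $q\circ(q\circ q')=q'$ for all $q,q'\in Q$. The last law shows that $Q$ is a quasigroup. The sets $\{q,q',q\circ q'\}$, for distinct nonzero $q$ and $q'$, form a Steiner triple system on $Q\setminus\{0\}$. A nonempty set of nonzero elements generates $Q$ exactly if it lies in no proper subsystem. Hence all our results also apply to Steiner triple systems.

\paragraph{Complexity.} In a 3-CNF formula every clause has at most three literals. By the sparsification lemma~\cite{IPZ}, ETH is equivalent to the existence of an $\varepsilon>0$ such that satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $\mathcal{O}(2^{\varepsilon M})$. The class $\AC^0$ consists of the problems with Boolean circuits of polynomial size, constant depth and unbounded fan-in. The entries of a multiplication table may be encoded in binary or by indicator bits.

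The problem $k$-\textsc{Clique} is $\mathsf{W}[1]$-hard~\cite{DF}. We also use the following lower bound.

\begin{thm}[Rossman~\cite{Rossman}]\label{thm:rossman}
For every fixed $k\geq 3$, circuits of constant depth that decide whether an $N$-vertex graph contains a $k$-clique cannot have size $\mathcal{O}(N^{k/4})$.
\end{thm}

\paragraph{Graphs.} By K\H{o}nig's theorem, the edges of a bipartite multigraph of maximum degree at most $\Delta$ can be colored with $\Delta$ colors so that edges with a common endpoint get different colors. Such a coloring can be found in polynomial time.

\subsection{Constraints on sums of variables}

Our reductions pass through the following kind of constraint system. Let $U=\F_2^\ell$, with standard basis $e_1,\dots,e_\ell$, and let $A=\F_2^m$ with $m\geq 1$. We call the elements of $A$ \emph{words}. We identify an assignment of words $x_1,\dots,x_\ell$ to $\ell$ variables with the linear map $X\colon U\to A$ given by $Xe_i=x_i$. Thus $Xu$ is the sum of the words selected by $u$.

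\begin{dfn}
A \emph{sum system} with $\ell$ variables and word length $m$ is a list of $t\geq 2$ \emph{constraints} $(u_c,v_c,R_c)$, for $c=1,\dots,t$. Here $u_c,v_c\in U$ are linearly independent and $R_c\subseteq A\times A$. We require the subspaces $\langle u_c,v_c\rangle$ to be pairwise distinct. An assignment $X$ \emph{satisfies} constraint $c$ if $(Xu_c,Xv_c)\in R_c$. The system is \emph{satisfiable} if some assignment satisfies all constraints.
\end{dfn}

\begin{exm}\label{exm:clique}
Let $\Gamma$ be a simple graph on $N\geq 2$ vertices and let $\ell\geq 3$. Identify the vertices with distinct words of length $m=\lceil\log_2N\rceil$, and let $R$ be the set of ordered pairs of adjacent vertices. The constraints $(e_i,e_j,R)$ for $1\leq i<j\leq \ell$ form a sum system. It is satisfiable exactly if $\Gamma$ has an $\ell$-clique.
\end{exm}

\section{Embedding sum systems into Steiner loops}\label{sec:embed}

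Throughout this section we fix a sum system $\Sigma$ with $\ell$ variables, word length $m$ and $t$ constraints. We prove the following.

\begin{thm}\label{thm:embed}
There is a Steiner loop $Q_\Sigma$ of order $2^{\ell+1+m+t}$ such that $d(Q_\Sigma)\leq \ell+1$ if and only if $\Sigma$ is satisfiable. Its table can be computed from $\Sigma$ in time polynomial in its order.
\end{thm}

Extend $U$ by a new basis vector $e_0$ to a space $I=\langle e_0\rangle\oplus U$. Let $Z=\F_2^t$ have the basis $z_1,\dots,z_t$, with one vector for each constraint, and put $z^*=z_1+\dots+z_t$. Since $t\geq 2$, the vectors $z_1$, $z^*$ and $z_1+z^*$ are distinct and nonzero. Let $\rho\colon A\to A$ be the cyclic shift of the coordinates and let $a^*$ be the first unit vector of $A$. The only $\rho$-invariant subspace containing $a^*$ is $A$.

The elements of our loop are those of the vector space
\[
Q=I\times A\times Z .
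\]
We write $+$ for the addition of this space. The \emph{index} of $q=(u,a,y)$ is $\ind(q)=u$.

\begin{dfn}\label{dfn:triples}
Consider a multiset $\{q_1,q_2,q_3\}$ of elements $q_i=(u_i,a_i,y_i)$ with $u_1+u_2+u_3=0$. It is of exactly one of the following types, and we call it \emph{admissible} if it satisfies the condition stated for its type.
\begin{description}
\item[Type I.] All three indices are nonzero, and hence distinct. We require $a_1+a_2+a_3=0$. If there is a constraint $c$ such that, after reordering, $(u_1,u_2)=(u_c,v_c)$ and $(a_1,a_2)\in R_c$, then we require $y_1+y_2+y_3=z_c$. If there is no such constraint, we require $y_1+y_2+y_3=0$.
\item[Type II.] All three indices are zero and, after reordering, $(y_1,y_2,y_3)=(z_1,z^*,z_1+z^*)$. In this order we require $\rho(a_1)+a_2+a_3=a^*$.
\item[Type III.] In all other cases we require $q_1+q_2+q_3=0$.
\end{description}
\end{dfn}

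There is at most one constraint $c$ as in Type I, because the subspaces $\langle u_c,v_c\rangle$ are distinct. Triples of Type I will produce $z_c$ when constraint $c$ is satisfied. Triples of Type II will produce all of $A$ once every $z_c$ is available.

\begin{lem}\label{lem:loop}
For all $q_1,q_2\in Q$ there is exactly one $q_3$ such that $\{q_1,q_2,q_3\}$ is admissible. Setting $q_1\circ q_2=q_3$ defines a Steiner loop $Q_\Sigma$, and $\ind$ is a homomorphism from $Q_\Sigma$ onto $(I,+)$.
\end{lem}

\begin{proof}
Necessarily $u_3=u_1+u_2$. If $u_1$ and $u_2$ are distinct and nonzero, the triple is of Type I. Its condition determines $a_3$ and then $y_3$. If exactly one of $u_1,u_2$ is zero, or if $u_1=u_2\neq 0$, the triple is of Type III and $q_3=q_1+q_2$.

Suppose that $u_1=u_2=0$. Admissible triples of Types II and III both have $y_3=y_1+y_2$, and this decides the type. In both types $a_3$ is then determined, since $\rho$ is a bijection.

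Admissibility does not depend on the order of the three elements. So $\circ$ is commutative and $q\circ(q\circ q')=q'$. For every $q$ the multiset $\{q,q,0\}$ is admissible of Type III, which gives $q\circ q=0$ and $q\circ 0=q$. The statement about $\ind$ holds by construction.
\end{proof}

The vector $e_0$ occurs in no constraint. Its purpose is to let us recover the addition from the multiplication.

\begin{lem}\label{lem:addition}
If $\ind(g)\notin U$, then $g\circ q=g+q$ for all $q\in Q$. Consequently, if a subloop $S$ contains such an element $g$, then
\[
S_U:=\{q\in S\mid \ind(q)\in U\}
\]
is a linear subspace of $Q$.
\end{lem}

\begin{proof}
A triple containing $g$ is not of Type II. If it is of Type I, then no constraint applies to it, because its indices do not all lie in $U$. So it is admissible exactly if its sum is zero.

Let $q,q'\in S_U$. Both $g$ and $g\circ q=g+q$ have index outside $U$. Hence
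\[
g\circ\big((g\circ q)\circ q'\big)=g+(g+q+q')=q+q',
\]
and this element lies in $S_U$. Also $0=g\circ g\in S_U$.
\end{proof}

\begin{lem}\label{lem:complete}
If $X$ satisfies $\Sigma$, then the elements $g_0=(e_0,0,0)$ and $g_i=(e_i,Xe_i,0)$ for $1\leq i\leq\ell$ generate $Q_\Sigma$.
\end{lem}

\begin{proof}
Let $S$ be the subloop they generate. By Lemma~\ref{lem:addition} the set $S_U$ is a subspace, so it contains $s_u:=(u,Xu,0)$ for every $u\in U$. Since $X$ satisfies constraint $c$, we have
\[
s_{u_c}\circ s_{v_c}=s_{u_c}+s_{v_c}+(0,0,z_c).
\]
Thus $(0,0,z_c)\in S_U$ for every $c$, and $S_U$ contains $0\times 0\times Z$.

Consider the subspace $A'=\{a\in A\mid (0,a,0)\in S_U\}$. For $a\in A'$, both $(0,a,z_1)$ and $(0,0,z^*)$ lie in $S_U$. Their product is given by a triple of Type II:
\[
(0,a,z_1)\circ(0,0,z^*)=(0,\rho(a)+a^*,z_1+z^*).
\]
Hence $\rho(a)+a^*\in A'$. Taking $a=0$ gives $a^*\in A'$, and it follows that $A'$ is $\rho$-invariant. So $A'=A$ and $S_U=U\times A\times Z$. Every other element of $Q$ has the form $g_0+q=g_0\circ q$ with $q\in S_U$.
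\end{proof}

\begin{lem}\label{lem:sound}
If $d(Q_\Sigma)\leq\ell+1$, then $\Sigma$ is satisfiable.
\end{lem}

\begin{proof}
Take a generating set with at most $\ell+1$ elements. By Lemma~\ref{lem:loop} their indices span $I$, so they form a basis of $I$. Hence there are linear maps $X\colon I\to A$ and $Y\colon I\to Z$ such that every generator has the form $(u,Xu,Yu)$. We claim that the restriction of $X$ to $U$ satisfies $\Sigma$.

Assume that it does not. Let $Z'$ be the span of the vectors $z_c$ for which $X$ satisfies constraint $c$. Then $z^*\notin Z'$. The subspace
\[
P=\{(u,Xu,Yu+z)\mid u\in I,\ z\in Z'\}
\]
contains the generators, but it does not contain $(0,a^*,0)$. We obtain a contradiction by showing that $P$ is closed under $\circ$. Let $q,q'\in P$ and consider the triple $\{q,q',q\circ q'\}$.

If it is of Type III, then $q\circ q'=q+q'\in P$.

If it is of Type I, then each of its three members has $A$-coordinate $Xu$, where $u$ is the index of that member. So either $q\circ q'=q+q'$, or $q\circ q'=q+q'+(0,0,z_c)$ for a constraint $c$ with $(Xu_c,Xv_c)\in R_c$. In both cases the product lies in $P$.

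If it were of Type II, then $q$ and $q'$ would have index zero, so their $Z$-coordinates would lie in $Z'$. These coordinates would be two different vectors among $z_1$, $z^*$ and $z_1+z^*$. This would force $z^*\in Z'$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Combine Lemmas~\ref{lem:loop}, \ref{lem:complete} and~\ref{lem:sound}. Each entry of the table can be read off from Definition~\ref{dfn:triples}, using at most one membership test in one of the relations $R_c$.
\end{proof}

\section{Encoding formulas with few constraints}\label{sec:sat}

We next encode a formula with $M$ clauses by a sum system with $\mathcal{O}(\kappa)$ variables and constraints and with word length $\mathcal{O}(\kappa+M/\kappa)$. Checking a group of clauses inside a single word is easy. The difficulty is to make sure that all words agree on the values of the Boolean variables. Comparing the words pair by pair would take about $\kappa^2$ constraints. We show that $\mathcal{O}(\kappa)$ constraints on sums are enough.

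Let $\kappa=3^r$ with $r\geq 0$, and let $G=(\mathbb{Z}/3\mathbb{Z})^r$. Write $\F_4=\{0,1,\omega,\omega^2\}$, where $\omega^2=1+\omega$. For $p\in G$ define the character $\chi_p\colon G\to\F_4^\times$ by $\chi_p(i)=\omega^{p\cdot i}$. For a positive integer $h$, our words are the functions
\[
G\times\{1,\dots,h\}\to\F_4 .
\]
They form an $\F_2$-space of dimension $m=2\kappa h$. We call the pairs $(s,\beta)\in G\times\{1,\dots,h\}$ \emph{cells}. For a family of words $x=(x_i)_{i\in G}$, we set
\[
\widehat{x}_p=\sum_{i\in G}\chi_p(i)\,x_i .
\]

\begin{dfn}
A family of words $y=(y_j)_{j\in G}$ is the \emph{exchange} of $x=(x_i)_{i\in G}$ if
\[
y_j(i+j,\beta)=x_i(i+j,\beta)\qquad\text{for all } i,j\in G \text{ and } 1\leq\beta\leq h.
\]
\end{dfn}

Thus each word $x_i$ passes $h$ of its entries to each word $y_j$. Every family has exactly one exchange, given by $y_j(s,\beta)=x_{s-j}(s,\beta)$.

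\begin{lem}\label{lem:exchange}
The family $y$ is the exchange of $x$ if and only if, for every $p\in G$,
\begin{equation}\label{eq:fourier}
\widehat{y}_p(s,\beta)=\chi_p(s)\,\widehat{x}_{-p}(s,\beta)\qquad\text{for all cells }(s,\beta).
\end{equation}
\end{lem}

\begin{proof}
Fix a cell $(s,\beta)$ and let $f(j)=y_j(s,\beta)-x_{s-j}(s,\beta)$. Substituting $i=s-j$ in the second term gives
\[
\sum_{j\in G}\chi_p(j)f(j)=\widehat{y}_p(s,\beta)-\chi_p(s)\,\widehat{x}_{-p}(s,\beta).
\]
It remains to see that $f=0$ if all these sums vanish. The sum $\sum_{p}\chi_p(j)$ is $0$ for $j\neq 0$. For $j=0$ it is $\kappa$, which equals $1$ in $\F_4$. Therefore
\[
f(j')=\sum_{p\in G}\chi_p(-j')\sum_{j\in G}\chi_p(j)f(j)
\]
for all $j'\in G$, and the claim follows.
\end{proof}

For each $p$, condition~\eqref{eq:fourier} is a relation between just two words. These words are linear combinations over $\F_4$ rather than sums, but this is easy to repair. We give every variable $w$ a \emph{companion} variable $w^+$ and require $w^+=\omega w$. Then $w$, $\omega w$ and $\omega^2w$ are the sums $w$, $w^+$ and $w+w^+$. So each $\widehat{x}_p$ is a fixed nonempty sum of the variables $x_i$ and $x_i^+$, and likewise for $y$.

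\begin{thm}\label{thm:sat}
Let $F$ be a 3-CNF formula with $M\geq 1$ clauses and let $\kappa$ be a power of $3$. There is a sum system with $8\kappa$ variables, $7\kappa$ constraints and word length $m\leq 24M/\kappa+2\kappa+6$ that is satisfiable if and only if $F$ is. It can be computed in time $2^{\mathcal{O}(\kappa+M/\kappa)}$.
\end{thm}

\begin{proof}
\emph{Preparing the formula.} If a Boolean variable occurs more than once, replace its occurrences by distinct copies, and force the copies to be equal by a cycle of implications. This preserves satisfiability. The new formula has at most $N:=4M$ variables and at most $N$ clauses, and every variable occurs at most three times.

Partition the Boolean variables into sets $V_i$ and the clauses into sets $C_j$, for $i,j\in G$, each of size at most $\lceil N/\kappa\rceil$. Form a bipartite multigraph on two copies of $G$. It has one edge from $i$ to $j$ for each occurrence of a variable from $V_i$ in a clause from $C_j$. Its degrees are at most $3\lceil N/\kappa\rceil$. Put
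\[
h=\big\lceil 3\lceil N/\kappa\rceil/\kappa\big\rceil .
\]
Then $m=2\kappa h\leq 6\lceil N/\kappa\rceil+2\kappa\leq 24M/\kappa+2\kappa+6$.

Since $\kappa h$ bounds the degrees, K\H{o}nig's theorem gives a proper edge coloring by pairs $(g,\beta)\in G\times\{1,\dots,h\}$. So every occurrence $o$ comes with its two ends $i_o$ and $j_o$ and with a color $(g_o,\beta_o)$.

\emph{The system.} We use four families of variables $x,y,x',y'$, each indexed by $G$, together with their companions. These are $8\kappa$ variables. To every occurrence $o$ we assign one entry in each family:
\begin{align*}
o^{(1)}&=x_{i_o}(i_o+g_o,\beta_o), & o^{(2)}&=y_{g_o}(i_o+g_o,\beta_o),\\
o^{(3)}&=x'_{g_o}(g_o+j_o,\beta_o), & o^{(4)}&=y'_{j_o}(g_o+j_o,\beta_o).
\end{align*}
Within each family, different occurrences are assigned different entries. Indeed, the word and the cell determine the color of the occurrence and one of its ends, and the coloring is proper.

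The constraints are as follows.
\begin{enumerate}
\item For each of the $4\kappa$ variables $w$ in the four families, a constraint on $(w,w^+)$ requires $w^+=\omega w$. For $w=x_i$ it also requires that the entries $o^{(1)}$ with $i_o=i$ lie in $\{0,1\}$, and that they agree for occurrences of the same Boolean variable. For $w=y'_j$ it also requires that the entries $o^{(4)}$ with $j_o=j$ lie in $\{0,1\}$, and that they satisfy all clauses in $C_j$ when $o^{(4)}$ is read as the value of the variable at occurrence $o$.
\item For each $g\in G$, a constraint on $(y_g,x'_g)$ requires $o^{(2)}=o^{(3)}$ for all occurrences $o$ with $g_o=g$.
\item For each $p\in G$, one constraint requires~\eqref{eq:fourier} for the families $x,y$, and another requires it for $x',y'$. The transforms are written as sums of variables and companions, as explained above.
\end{enumerate}
These are $7\kappa$ constraints. In each of them the two sums are nonempty and have no variable in common, so the corresponding vectors are linearly independent. The subspaces they span are pairwise distinct. Constraints of different kinds, or for different families, involve different sets of families. Within kinds 1 and 2 they involve different variables. Within kind 3, different $p$ give different sums $\widehat{x}_{-p}$, and similarly for $x'$.

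Each relation can be listed in time $2^{\mathcal{O}(m)}M^{\mathcal{O}(1)}$. Since $\kappa+M/\kappa\geq 2\sqrt{M}$, this gives the stated running time.

\emph{Correctness.} Suppose that the system is satisfied. By the constraints of kinds 1 and 3 and Lemma~\ref{lem:exchange}, $y$ is the exchange of $x$ and $y'$ is the exchange of $x'$. Hence $o^{(1)}=o^{(2)}$ and $o^{(3)}=o^{(4)}$ for every occurrence $o$. The constraints of kind 2 give $o^{(2)}=o^{(3)}$. So the truth assignment described by the entries $o^{(1)}$ is the one tested by the entries $o^{(4)}$, and it satisfies all clauses.

Conversely, take a satisfying truth assignment. Set both $o^{(1)}$ and $o^{(3)}$ to the value of the variable at $o$, and set all other entries of $x$ and $x'$ to zero. Let $y$ and $y'$ be the exchanges of $x$ and $x'$, and put $w^+=\omega w$ throughout. Then the four entries of every occurrence agree. By Lemma~\ref{lem:exchange}, all constraints are satisfied.
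\end{proof}

\section{Lower bounds for generating quasigroups}

We now combine the two constructions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $M\geq 1$. Let $\kappa$ be the largest power of $3$ with $8\kappa+1\leq k$. Then $k\leq 24\kappa$. Take the sum system of Theorem~\ref{thm:sat} and add unconstrained variables until there are $\ell=k-1$ of them.

By Theorem~\ref{thm:embed}, the associated Steiner loop $Q$ has $d(Q)\leq k$ if and only if $F$ is satisfiable. Using $\kappa\leq k/8$ and $k\geq 9$, we get
\[
\log_2|Q|=k+m+7\kappa\leq k+9\kappa+6+\frac{24M}{\kappa}\leq 3k+\frac{576M}{k}.
\]
Both steps take time $2^{\mathcal{O}(k+M/k)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first two items, apply Theorem~\ref{thm:main} with $k=\max\{9,\lceil\sqrt{M}\rceil\}$. The construction takes time $2^{\mathcal{O}(\sqrt{M})}$, and the order $n$ of the loop satisfies $\log n=\mathcal{O}(\sqrt{M})$. So time $n^{\mathcal{O}(1)}$ becomes $2^{\mathcal{O}(\sqrt{M})}$, and time $n^{o(\log n)}$ becomes $2^{o(M)}$. Exhaustive search gives the matching upper bound.

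For the third item, let $\varepsilon>0$ be such that 3-SAT cannot be solved in time $\mathcal{O}(2^{\varepsilon M})$, and put $\delta=\varepsilon/576$. If $k$ is fixed and large enough, the construction takes time $\mathcal{O}(2^{\varepsilon M})$. Moreover $n^{\delta k}\leq 2^{3\delta k^2}\cdot 2^{\varepsilon M}$. So an algorithm with running time $\mathcal{O}(n^{\delta k})$ would contradict the choice of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Let $\Gamma$ be a graph on $N\geq 2$ vertices and let $\ell\geq 3$. Apply Theorem~\ref{thm:embed} to the system of Example~\ref{exm:clique}. We obtain a Steiner loop $Q$ of order
\[
n=2^{\ell+1+\binom{\ell}{2}+\lceil\log_2N\rceil}\leq 2^{\ell+2+\binom{\ell}{2}}N,
\]
and $d(Q)\leq\ell+1$ if and only if $\Gamma$ has an $\ell$-clique. This is a parameterized reduction from \textsc{Clique}, so \MGS\ is $\mathsf{W}[1]$-hard.

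Now fix $\ell$ and $N$. The underlying set of $Q$ does not depend on $\Gamma$. By Definition~\ref{dfn:triples}, the product of two given elements depends at most on whether one particular pair of vertices is adjacent. So every bit of the table is a constant, an adjacency bit of $\Gamma$, or the negation of such a bit.

Suppose that \MGS\ for Steiner loops had circuits of constant depth and size $\mathcal{O}(n^c)$. Substituting these bits would give circuits of constant depth and size $\mathcal{O}(N^c)$ for $\ell$-\textsc{Clique}, for every fixed $\ell\geq 3$. For $\ell>4c$ this contradicts Theorem~\ref{thm:rossman}.
\end{proof}

\section{Conclusion}

We encoded constraint systems in Steiner loops so that the least number of generators detects satisfiability. Because a constraint can refer to a product of many generators, a loop of order $n$ can hold a formula with $\Theta(\log^2n)$ clauses. Thus, under standard assumptions, the polynomial-time algorithm for groups does not extend to quasigroups, and under ETH exhaustive search is optimal up to a constant factor in the exponent.

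Theorem~\ref{thm:main} establishes the hardness conjectured by Papadimitriou and Yannakakis for those problems in $\beta_2\mathsf{P}$ whose witnesses can be checked by a circuit with $\mathcal{O}(\log^2 n)$ gates of bounded fan-in, computable in polynomial time from the input. Such a circuit translates into a 3-CNF formula with $\mathcal{O}(\log^2n)$ clauses. Verifiers that need polynomial time are beyond our method, and the upper bounds of~\cite{CGLW} suggest that the conjecture may fail for them.

Our instances only separate $d(Q)\leq k$ from $d(Q)\geq k+1$. It would be interesting to know how well $d(Q)$ can be approximated in polynomial time. Finally, the proof of Theorem~\ref{thm:circuits} relies on changing a few products at a time, which is not possible in a group. It remains open whether \MGS\ for groups is in $\AC^0$.

\end{document}
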